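\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\newcommand{\Adapt}{\textsc{Adapt SR to Forced and Forbidden Pairs}}

\title{Adapting Stable Roommates Matchings Without Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a stable matching $M_1$ of a \textsc{Stable Roommates} instance has to be changed, as little as possible, into a stable matching that contains a set $Q$ of forced pairs and avoids a set $P$ of forbidden pairs. Boehmer and Heeger proved that this problem is fixed-parameter tractable with respect to $|P\cap M_1|$, and hence polynomial-time solvable for forced pairs alone. Their proof rests on the structure theory of the rotation poset.

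We give a short proof that uses only the definition of stability. Every agent starts at its partner in $M_1$ and moves down its preference list for as long as it is rejected. With $m$ acceptable pairs, the resulting algorithm takes $\mathcal{O}(2^{|P\cap M_1|}\cdot m)$ time. In particular, adapting to forced pairs takes linear time.
\end{abstract}

\section{Introduction}

A rowing coach has split her squad into crews of two, and no two rowers would rather row together than with their present partners. Shortly before a regatta, she decides that some crews must be separated and that certain rowers must share a boat. The new line-up should again be stable. Since a new crew needs weeks of practice, she also wants to keep as many of the old crews as she can.

In formal terms, the coach has a stable matching $M_1$, forced pairs $Q$, and forbidden pairs $P$. Among the stable matchings that obey $Q$ and $P$, she looks for one whose symmetric difference with $M_1$ is smallest. Boehmer and Heeger~\cite{BH} introduced this problem under the name \Adapt{} and showed that it is NP-hard. Their main result \cite[Theorem~2]{BH} is that it can be solved in $\mathcal{O}(2^{|P\cap M_1|}\cdot n\cdot m)$ time for $n$ agents and $m$ acceptable pairs. The purpose of this paper is to give an elementary proof of that theorem.

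\paragraph{Related Work.}
The proof in~\cite{BH} represents stable matchings as sets of rotations, a notion that comes from Irving's algorithm~\cite{Irving}. It uses the bijection between stable matchings and closed complete sets of rotations, the duality of the rotation poset, and the uniqueness of the rotation that makes one agent the last choice of another~\cite{Gusfield,GI}. It also calls Feder's algorithm for the rotation digraph~\cite{Feder} and the feasibility test of Fleiner et al.~\cite{FIM}. We are not aware of any other proof. Rotations likewise underlie the parameterized algorithms of Bredereck et al.~\cite{BCKLN} for changing preferences and of Cheng and Rosenbaum~\cite{CR} for optimal stable matchings.

Our method has its roots in the bipartite setting. It is a form of the deferred acceptance algorithm of Gale and Shapley~\cite{GS}, and Claim~\ref{cl:bound} follows their optimality argument. Restarting the proposals from a given stable marriage is the ``breakmarriage'' operation of McVitie and Wilson~\cite{MW}. Dias et al.~\cite{Dias} handle forbidden pairs within a proposal algorithm. Closest to our proposal loop are the algorithms of Garg~\cite{Garg} and of Garg and Hu~\cite{GH}, which advance a vector of proposals to find the least stable marriage that satisfies given constraints or lies above a given vector. Letting each roommate both make and receive proposals is standard from the first phase of Irving's algorithm. Finally, we keep the idea of~\cite{BH} to make one binary guess for each pair of $P\cap M_1$.

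\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Forced & Forced and forbidden\\
\midrule
Statement of \cite[Theorem~2]{BH} & $\mathcal{O}(n\cdot m)$ & $\mathcal{O}(2^{|P\cap M_1|}\cdot n\cdot m)$\\
Analysis in its proof & $\mathcal{O}(n\cdot m)$ & $\mathcal{O}((2^{|P\cap M_1|}+n)\cdot m)$\\
Theorem~\ref{thm:main} & $\mathcal{O}(m)$ & $\mathcal{O}(2^{|P\cap M_1|}\cdot m)$\\
\bottomrule
\end{tabular}
\caption{Running times for adapting a \textsc{Stable Roommates} matching.}
\label{tab:overview}
\end{table}

\paragraph{Our Contributions.}
We show that one run of deferred acceptance per guess solves the problem (Theorem~\ref{thm:main}). In a roommates instance, proposals alone generally produce only a permutation of the agents, which is why Irving's algorithm needs a second phase. Our observation is that, when the proposals start at $M_1$ and the guess is right, this permutation can be read off as a stable matching that is closest to $M_1$.

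The proof consists of one lemma and three short claims, and it relies on no outside result. It covers incomplete preference lists and unmatched agents directly. As no rotation digraph is computed, the running time also improves (see Table~\ref{tab:overview}). Like the theorem that we reprove, we assume strict preferences; the separate results of~\cite{BH} on ties are not treated here.

\section{Preliminaries}

An instance of \textsc{Stable Roommates} (SR) consists of a set $A$ of $n$ agents and a set of $m$ \emph{acceptable} pairs of distinct agents. Each agent $a$ has a \emph{list} that ranks the agents acceptable to it in a strict order $\succ_a$, best first. We append $a$ itself as the last entry of its list. We write $b\succeq_a c$ if $b$ and $c$ are on the list of $a$ and either $b\succ_a c$ or $b=c$.

A \emph{matching} $M$ is a set of disjoint acceptable pairs. We write $M(a)$ for the partner of $a$ and put $M(a):=a$ if $a$ is unmatched. Thus $M$ is also a permutation of $A$ with $M(M(a))=a$. An acceptable pair $\{a,b\}$ \emph{blocks} $M$ if $b\succ_a M(a)$ and $a\succ_b M(b)$, and $M$ is \emph{stable} if no pair blocks it. Every stable matching $M$ satisfies
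\begin{equation}\label{eq:stable}
 b\succeq_a M(a)\quad\Longrightarrow\quad M(b)\succeq_b a .
\end{equation}
Indeed, either $b=M(a)$, or $b\succ_a M(a)$ and $\{a,b\}$ must not block $M$.

Given sets $Q$ and $P$ of pairs, we call a matching $M$ \emph{feasible} if it is stable, $Q\subseteq M$, and $M\cap P=\emptyset$.

\begin{center}
\begin{minipage}{0.9\linewidth}
\Adapt\\
\textbf{Input:} An SR instance, a stable matching $M_1$, sets $Q$ and $P$ of pairs, and an integer $k$.\\
\textbf{Question:} Does some feasible matching $M$ satisfy $|M_1\triangle M|\le k$?
\end{minipage}
\end{center}

While reading the input, we answer no if $Q$ is not a matching, and we drop unacceptable pairs from $P$ as well as agents who accept nobody. Hence $n$, $|P|$, and $|Q|$ are all in $\mathcal{O}(m)$.

\section{Stable Roommates}

In Section~\ref{sec:idea}, we compare $M_1$ with an arbitrary second stable matching. In Section~\ref{sec:alg}, we state the algorithm and use this comparison to prove it correct.

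\subsection{High-Level Idea and a Useful Lemma}\label{sec:idea}

Let $M$ be a stable matching, which we think of as the unknown solution. For each agent $a$, let $\lo(a)$ be the worse and $\hi(a)$ the better of $M_1(a)$ and $M(a)$ according to $\succ_a$. The two may coincide.

The algorithm gives each agent $a$ a pointer that starts at $M_1(a)$ and only moves down. We will see that it never passes $\lo(a)$. So only agents who are worse off in $M$ ever move. Their old partners are better off in $M$ and therefore stay put. The part of $M_1$ that changes is thus bipartite, with the moving agents on one side and their old partners on the other, although the instance need not be.

All we need to know about $\lo$ and $\hi$ is the following lemma. Parts (ii) and (iii) are classical (cf.~\cite[Lemma~4.3.9 and Theorem~4.5.2]{GI}), and we include their proofs.

\begin{lemma}\label{lem:lohi}
For all agents $a,b,c$, the following hold.
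\begin{enumerate}
\item[(i)] If $b\succeq_c\lo(c)$, then $\hi(b)\succeq_b c$.
\item[(ii)] $\lo(a)=b$ if and only if $\hi(b)=a$.
\item[(iii)] $|M|=|M_1|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \eqref{eq:stable} to a matching $M'\in\{M_1,M\}$ with $M'(c)=\lo(c)$. This gives $\hi(b)\succeq_b M'(b)\succeq_b c$.

(ii) Let $a=\hi(b)$, and name the two matchings $M'$ and $M''$ so that $a=M'(b)\succeq_b M''(b)$. By \eqref{eq:stable}, we have $M''(a)\succeq_a b=M'(a)$, that is, $\lo(a)=b$. Thus $\lo\circ\hi$ is the identity. As $A$ is finite, $\lo$ and $\hi$ are inverse permutations.

(iii) If $a$ is unmatched in one of the two matchings, then $\lo(a)=a$. By (ii), also $\hi(a)=a$, so $a$ is unmatched in both.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

\begin{theorem}\label{thm:main}
\Adapt{} is solvable in $\mathcal{O}(2^{|P\cap M_1|}\cdot m)$ time.
\end{theorem}

\begin{proof}
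We encode $P$ and $Q$ by \emph{marking} list entries at which a pointer may not rest. Marked entries remain on the lists.

\paragraph{The Algorithm.}
We run the following steps for each of the $2^{|P\cap M_1|}$ guesses in Step~\ref{st:guess}, and answer yes if some guess is accepted.
\begin{enumerate}
\item\label{st:guess} For each $\{a,b\}\in P\cap M_1$, guess one of its two agents, say $a$, and mark $b$ on the list of $a$.

\item\label{st:mark} For each $\{a,b\}\in P\setminus M_1$, mark $b$ on the list of $a$. For each $\{a,b\}\in Q$, mark all entries above $b$ on the list of $a$. In both cases, do the same with $a$ and $b$ exchanged.

\item\label{st:loop} Set $p(a):=M_1(a)$ for every agent $a$. Call $c$ a \emph{suitor} of $b$ if $b\succeq_c p(c)$; the \emph{best} suitor of $b$ is the one that $b$ ranks highest. Call $a$ \emph{rejected} if $p(a)$ is marked on the list of $a$ or if $a$ is not the best suitor of $p(a)$.

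While some agent $a$ is rejected, move $p(a)$ to the next entry of its list. If there is no next entry, discard the guess.

\item\label{st:out} Let $L:=\{a\in A\mid p(a)\neq M_1(a)\}$ and
\[
 N:=\{e\in M_1\mid e\cap L=\emptyset\}\ \cup\ \bigl\{\{a,p(a)\}\mid a\in L\bigr\}.
\]
Accept the guess if $N$ is a feasible matching with $|M_1\triangle N|\le k$.
\end{enumerate}

\paragraph{Proof of Correctness.}
Because of the test in Step~\ref{st:out}, a yes-answer is always correct. Conversely, let $M$ be a feasible matching with $|M_1\triangle M|\le k$, and define $\lo$ and $\hi$ from $M_1$ and $M$.

We first choose the guess. Let $\{a,b\}\in P\cap M_1$. If both $\lo(a)=b$ and $\lo(b)=a$, then Lemma~\ref{lem:lohi}(ii) gives $\lo(a)=\hi(a)=b$, which contradicts $\{a,b\}\notin M$. So we can make every guess in Step~\ref{st:guess} such that the entry marked on the list of $a$ is not $\lo(a)$. Step~\ref{st:mark} does not mark $\lo(a)$ either: a pair of $P\setminus M_1$ lies in neither $M_1$ nor $M$, and for $\{a,b\}\in Q$ we have $b=M(a)\succeq_a\lo(a)$. We show that this guess is accepted.

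\begin{claim}\label{cl:bound}
The guess is not discarded, and $M_1(a)\succeq_a p(a)\succeq_a\lo(a)$ holds for all agents $a$ throughout Step~\ref{st:loop}.
\end{claim}

\begin{claimproof}
The inequalities hold initially. It suffices to show that, as long as they hold, an agent $a$ with $p(a)=\lo(a)$ is not rejected. Let $b:=\lo(a)$. This entry is not marked on the list of $a$. Every suitor $c$ of $b$ satisfies $b\succeq_c p(c)\succeq_c\lo(c)$, so Lemma~\ref{lem:lohi} yields $a=\hi(b)\succeq_b c$. Hence $a$ is the best suitor of $b$.
\end{claimproof}

Pointers only move down, so Step~\ref{st:loop} terminates. From now on, $p$ denotes the final pointers.

\begin{claim}\label{cl:stable}
$N$ is a stable matching with $|N|=|M_1|$.
\end{claim}

\begin{claimproof}
Each agent $a$ is the best suitor of $p(a)$, so $p$ is injective and hence a permutation of $A$. The permutations $p$ and $M_1$ agree outside $L$, so they map $L$ onto the same set $W$.

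Let $a\in L$ and $b:=M_1(a)$. Claim~\ref{cl:bound} gives $b\succ_a p(a)\succeq_a\lo(a)$, so $\lo(a)=M(a)$ and $\hi(a)=b$. By Lemma~\ref{lem:lohi}(ii), we get $\lo(b)=a=M_1(b)$, and so $b\notin L$ by Claim~\ref{cl:bound}. Thus $L$ and $W$ are disjoint, and $N$ arises from $M_1$ by replacing one perfect matching between $L$ and $W$ with another. In particular, $N$ is a matching of size $|M_1|$.

For stability, we note two facts.
\begin{enumerate}
\item[(a)] \emph{If $a\in L$, then $N(a)=p(a)\succeq_a M(a)$.} We have just seen this.
\item[(b)] \emph{If $b\notin L$, then $N(b)$ is the best suitor of $b$, and $N(b)\succeq_b p(b)$.} Indeed, $p(N(b))=b$: for $b\in W$ this is the definition of $N$, and otherwise $N(b)=M_1(b)\notin L$. So $N(b)$ is the best suitor of $b$. As $M_1(b)$ has been a suitor of $b$ from the start, $N(b)\succeq_b M_1(b)=p(b)$.
\end{enumerate}
Suppose that $\{a,b\}$ blocks $N$. By (a) or (b), we have $b\succ_a N(a)\succeq_a p(a)$. So $a$ is a suitor of $b$ whom $b$ prefers to $N(b)$, and (b) shows that $b\in L$. By symmetry, $a\in L$. But then $\{a,b\}$ blocks $M$ by (a), a contradiction.
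\end{claimproof}

\begin{claim}\label{cl:pairs}
We have $M_1\cap M\subseteq N$, $Q\subseteq N$, and $N\cap P=\emptyset$.
\end{claim}

\begin{claimproof}
If $\{a,b\}\in M_1\cap M$, then neither pointer moves by Claim~\ref{cl:bound}, so $\{a,b\}\in N$. This also covers the pairs of $Q\cap M_1$.

Let $\{a,b\}\in Q\setminus M_1$. As $M(a)=b$, we have $\lo(a)=b$ or $\hi(a)=b$, and the latter means $\lo(b)=a$. By symmetry, assume $\lo(a)=b$. Then $p(a)\succeq_a b$ by Claim~\ref{cl:bound}, and all entries above $b$ are marked. Hence $p(a)=b\neq M_1(a)$ and $\{a,b\}\in N$.

Finally, a pair of $P\cap M_1$ is removed in Step~\ref{st:out}, as its guessed agent has to move. An added pair $\{a,p(a)\}$ with $a\in L$ is not in $M_1$, and it is not in $P\setminus M_1$ because $p(a)$ is not marked on the list of $a$.
\end{claimproof}

By Claims~\ref{cl:stable} and~\ref{cl:pairs}, $N$ is feasible. Since $|N|=|M_1|=|M|$ and $M_1\cap M\subseteq N$, we obtain
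\[
 |M_1\triangle N|=2\,|M_1\setminus N|\le 2\,|M_1\setminus M|=|M_1\triangle M|\le k .
\]
So the guess is accepted.

\paragraph{Running Time.}
By bucket sorting, we link the two list entries of each acceptable pair in $\mathcal{O}(m)$ time, which lets us compare ranks in constant time. For each guess, Steps~\ref{st:guess}, \ref{st:mark}, and~\ref{st:out} take a constant number of passes over the lists.

In Step~\ref{st:loop}, we store the best suitor of each agent $b$, which initially is $M_1(b)$ by \eqref{eq:stable}. We also keep a stack of agents to be tested for rejection, which initially holds everybody. When $p(a)$ moves to $b$, the only change among the suitors is that $a$ becomes a suitor of $b$. So only $a$ and the previous best suitor of $b$ can be rejected as a result. We push both and update the best suitor of $b$ in constant time. There are at most $2m$ moves, so each guess takes $\mathcal{O}(m)$ time.
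\end{proof}

\begin{example}
Consider four agents with the following lists, where the appended last entries are omitted:
\[
 1\colon 2\succ 3\succ 4,\qquad
 2\colon 4\succ 1\succ 3,\qquad
 3\colon 1\succ 4\succ 2,\qquad
 4\colon 3\succ 2\succ 1 .
\]
Let $M_1=\{\{1,2\},\{3,4\}\}$, $P=\{\{1,2\}\}$, and $Q=\emptyset$. If we guess agent~$1$, then $p(1)$ moves to $3$. Now $4$ is no longer the best suitor of $3$, so $p(4)$ moves to $2$, and nobody is rejected any more. We get $L=\{1,4\}$ and the feasible matching $N=\{\{1,3\},\{2,4\}\}$. If we guess agent~$2$ instead, then it is rejected at $3$ and again at its own last entry, and the guess is discarded.
\end{example}

\section{Conclusion}

Deferred acceptance, started at the given stable matching, suffices to adapt that matching to forced and forbidden pairs. The argument shows that for every feasible matching $M$, some guess produces a feasible matching that retains all of $M_1\cap M$. Keeping the cheapest feasible matching over all guesses therefore also solves the variant in which each pair of $M_1$ has its own nonnegative cost of being dissolved.

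Boehmer and Heeger extend their algorithm to strongly stable matchings with ties \cite[Theorem~3]{BH}, again by means of rotations. It would be interesting to know whether that extension has an equally direct proof.

\begin{thebibliography}{99}

\bibitem{BH}
N.~Boehmer and K.~Heeger.
Adapting stable matchings to forced and forbidden pairs.
In \emph{Proceedings of AAMAS}, 2023. Theorem numbers refer to arXiv:2204.10040.

\bibitem{BCKLN}
R.~Bredereck, J.~Chen, D.~Knop, J.~Luo, and R.~Niedermeier.
Adapting stable matchings to evolving preferences.
In \emph{Proceedings of AAAI}, 2020. arXiv:1907.01375.

\bibitem{CR}
C.~T. Cheng and W.~Rosenbaum.
Bridging the gap between stable marriage and stable roommates: A parameterized algorithm for optimal stable matchings.
arXiv:2603.26943, 2026.

\bibitem{Dias}
V.~M.~F. Dias, G.~D. da~Fonseca, C.~M.~H. de~Figueiredo, and J.~L. Szwarcfiter.
The stable marriage problem with restricted pairs.
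\emph{Theoretical Computer Science}, 306:391--405, 2003.

\bibitem{Feder}
T.~Feder.
Network flow and 2-satisfiability.
\emph{Algorithmica}, 11:291--319, 1994.

\bibitem{FIM}
T.~Fleiner, R.~W. Irving, and D.~F. Manlove.
Efficient algorithms for generalized stable marriage and roommates problems.
\emph{Theoretical Computer Science}, 381:162--176, 2007.

\bibitem{GS}
D.~Gale and L.~S. Shapley.
College admissions and the stability of marriage.
\emph{American Mathematical Monthly}, 69:9--15, 1962.

\bibitem{Garg}
V.~K. Garg.
Applying predicate detection to the constrained optimization problems.
arXiv:1812.10431, 2018.

\bibitem{GH}
V.~K. Garg and C.~Hu.
Improved paths to stability for the stable marriage problem.
arXiv:2007.07121, 2020.

\bibitem{Gusfield}
D.~Gusfield.
The structure of the stable roommate problem: Efficient representation and enumeration of all stable assignments.
\emph{SIAM Journal on Computing}, 17:742--769, 1988.

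\bibitem{GI}
D.~Gusfield and R.~W. Irving.
\emph{The Stable Marriage Problem: Structure and Algorithms}.
MIT Press, 1989.

\bibitem{Irving}
R.~W. Irving.
An efficient algorithm for the ``stable roommates'' problem.
\emph{Journal of Algorithms}, 6:577--595, 1985.

\bibitem{MW}
D.~G. McVitie and L.~B. Wilson.
The stable marriage problem.
\emph{Communications of the ACM}, 14:486--490, 1971.

\end{thebibliography}

\end{document}
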